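\documentclass[12pt]{amsart}

\usepackage{amsfonts, amssymb}

\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\PP{{\mathbb P}}
\def\CC{{\mathbb C}}
\def\cO{{\mathcal O}}
\def\oo{{\mathfrak o}}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\re}{Re}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{equation}{section}

\title[A fundamental group of order $72$]{On a Calabi-Yau threefold with
nonabelian fundamental group of order $72$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We obtain a smooth projective Calabi-Yau threefold whose fundamental
group is nonabelian of order $72$ by smoothing two $\PP^1$-bundles glued
along an abelian surface. We also prove that $72$ is the largest finite
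order among smoothings of projective unions of two smooth threefolds
that meet along an anticanonical abelian surface with dual normal
bundles.
\end{abstract}

\maketitle

\section{Introduction}
In \cite{BH}, L. Borisov and Z. Hua found two nonabelian groups of order
$64$ that act freely on the simply connected Calabi-Yau threefolds of
M.~Gross and S.~Popescu \cite{GPo,GPa}. Hua \cite{H} added two more
groups of this order, and showed that $64$ cannot be exceeded on nodal
complete intersections of four quadrics. To our knowledge, $64$ has
remained the largest known order of a finite fundamental group of a
Calabi-Yau threefold; see \cite{Br1,CCM} for lists of examples. We
construct a Calabi-Yau threefold with fundamental group
$$
\ZZ/3\ZZ\times(\ZZ/3\ZZ\rtimes\ZZ/8\ZZ),
$$
of order $72$. This group is not nilpotent, and the largest such groups
that we know from earlier work have order $24$ \cite{Br2}.

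Instead of looking for a free action, we build the quotient directly, by
smoothing two $\PP^1$-bundles glued along an abelian surface $A$. They
come from two involutions of $A$. The order of the group is
$18\cdot 2\cdot 2$. The first factor is the intersection number of two
elliptic curves in $A$, the second appears because one involution is
free, and the third is the order of a small loop around $A$.

Smoothing normal crossing varieties to Calabi-Yau manifolds goes back to
Kawamata and Namikawa \cite{KN}, and we rely on the version of Felten,
Filip and Ruddat \cite{FFR}. Sano \cite[Section 4]{S} has glued along
abelian surfaces, and Lee \cite{L} has glued two pieces built from two
involutions of the double locus. Both were aiming at non-K\"ahler
manifolds.

In Section 3 we prove that $72$ is the optimal bound for all
degenerations of this kind, whatever their two components are. The last
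section gives one more example and says what remains open.

\section{Construction}
A Calabi-Yau threefold will mean a smooth complex projective threefold
with trivial canonical bundle and $h^1(\cO)=h^2(\cO)=0$.

Let $A=\CC^2/\Lambda$ be an abelian surface. We call $X=V_1\cup V_2$
\emph{admissible} if $X$ is projective, the $V_i$ are smooth threefolds
that meet transversally along $A$, the divisor $A$ is anticanonical on
each $V_i$, and its normal bundles $N_1$ and $N_2$ are dual. The circle
bundles of $N_1$ and $N_2$ are then identified. Their fundamental group
$\Pi$ is a central extension of $\Lambda$ by the infinite cyclic group
generated by the fiber $\mu$. It maps to
$\Gamma_i=\pi_1(V_i\setminus A)$, and the kernel of
$\Gamma_i\to\pi_1(V_i)$ is the normal closure of $\mu$.

\begin{lemma}\label{smooth}
An admissible $X$ is the central fiber of a proper flat family over a
disc with smooth general fiber $Y$. For any such family,
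$\pi_1(Y)=\Gamma_1*_\Pi\Gamma_2$. If $H^2(V_i,\cO)=0$ and the restriction
$H^1(V_1,\cO)\oplus H^1(V_2,\cO)\to H^1(A,\cO)$ is bijective, then $Y$ is
a Calabi-Yau threefold.
\end{lemma}

\begin{proof}
By \cite[Theorem 1.1]{FFR}, a proper normal crossing space with trivial
dualizing sheaf is smoothable if its singular locus is projective and
$\mathcal T^1=\mathcal{E}xt^1(\Omega^1,\cO)$ is globally generated. Here
$\omega_X\cong\cO_X$ and $\mathcal T^1_X\cong N_1\otimes N_2\cong\cO_A$.

Near $A$, a smoothing with parameter $t$ is given by
$xy=\varphi(t,z_1,z_2)$. The first nonzero coefficient of $\varphi$ in
$t$ is a global section of $\mathcal T^1_X$, so it vanishes nowhere, and
the equation can be written as $xy=t^k$. Hence $Y$ is obtained by
removing tubular neighborhoods of $A$ from the $V_i$ and identifying the
boundaries, see \cite{C}. Van Kampen's theorem gives $\pi_1(Y)$.

Under the last hypothesis, the sequence
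$0\to\cO_X\to\cO_{V_1}\oplus\cO_{V_2}\to\cO_A\to 0$ gives
$H^1(X,\cO)=H^2(X,\cO)=0$. So an ample line bundle and a trivialization
of $\omega_X$ extend to the nearby fibers, and these have
$h^1(\cO)=h^2(\cO)=0$ by semicontinuity.
\end{proof}

A \emph{reflection} is an involution $\sigma$ of the variety $A$ whose
linear part has eigenvalues $-1$ and $1$. Let $F$ and $F'$ be the elliptic
curves through the origin tangent to the respective eigenlines, and let
$\Lambda_F\subset\Lambda$ be the lattice of $F$. Write
$\pi\colon A\to Z=A/\sigma$ for the quotient and $R$ for the fixed
divisor. Then $\pi_*\cO_A=\cO_Z\oplus\omega_Z$ and $\pi^*K_Z=-R$. If
$R\neq0$, then $R$ is a union of translates of $F'$ with $R\cdot F=4$, the
surface $Z$ is ruled over $A/F$, and $\pi_1(Z)=\Lambda/\Lambda_F$. If
$R=0$, then $Z$ is bielliptic and $\Lambda$ has index two in $\pi_1(Z)$.

For a line bundle $M$ on $A$, consider the bundle of rank one quotients
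$p\colon V=\PP(\pi_*M)\to Z$, with tautological class $\xi$. The surface
$A$ is embedded in $V$ so that $\xi|_A=M$. We write line bundles
additively and denote the norm from $A$ to $Z$ by $\Nm$.

\begin{lemma}\label{bundle}
The class of $A$ in $V$ and its normal bundle are
$$
A=-K_V=2\xi-p^*(\Nm M+2K_Z),\qquad N=M-\sigma^*M+2R.
$$
The subgroup $\langle\mu\rangle$ of $\pi_1(V\setminus A)$ is normal. If
$R\neq 0$, then $\mu^2=1$ in this group.
\end{lemma}

\begin{proof}
We have $\det\pi_*M=\Nm M+K_Z$, which gives $K_V$. The equation of $A$ is
the kernel of the surjection ${\rm Sym}^2\pi_*M\to\pi_*(M^{\otimes2})$.
By taking determinants we see that this kernel is $\Nm M+2K_Z$, which
gives the class of $A$. Restriction to $A$ gives $N$.

Away from the branch curve, $V\setminus A$ is a fiber bundle with fiber
$\CC^*$. So $\langle\mu\rangle$ is normal in the fundamental group of a
Zariski open subset, and this group surjects onto
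$\pi_1(V\setminus A)$. A fiber over the branch curve meets $A$ at a single
point, with multiplicity two. A loop around this point in the fiber
represents $\mu^2$ and is contractible.
\end{proof}

We now specify the data. Put
$$
\theta=\sqrt{-2},\quad c=1-\theta,\quad \oo=\ZZ[\theta],\quad
E=\CC/\oo,\quad A=E\times E,
$$
and consider the reflections
$$
\sigma_1(u,v)=(-u,\;v-cu),\qquad
\sigma_2(u,v)=(u-\theta v+\tfrac12,\;-v).
$$
Since $c\bar c=3$ is prime to $2$, the fixed divisor of $\sigma_1$ is
$\{u=0\}$. The reflection $\sigma_2$ is free, since $2v=0$ and
$\theta v=\frac12$ have no common solution in $E$.

We identify $\NS(A)$ with a lattice of Hermitian forms, so that the
preimage of a point under a homomorphism $\ell\colon A\to E$ has class
$|\ell|^2$. The class
$$
P=|u+v|^2-|u|^2-|v|^2=2\re(u\bar v)
$$
satisfies $\sigma_1^*P=-P+2|u|^2$ and $\sigma_2^*P=-P$. Let $M_1$ and
$M_2$ be line bundles of classes $P-|u|^2$ and $-P$. The class of $M_i$ is
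anti-invariant under $\sigma_i$. Let $p_i\colon V_i\to Z_i$ be the
$\PP^1$-bundle associated with $\sigma_i$ and $M_i$.

\begin{proposition}\label{glue}
For suitable $M_1$ and $M_2$ in these classes, the union
$X=V_1\cup_A V_2$ is admissible, and the general fiber $Y$ of its
smoothing is a Calabi-Yau threefold.
\end{proposition}

\begin{proof}
By Lemma \ref{bundle}, $N_1$ and $N_2$ have classes $2P$ and $-2P$. A
twist of $M_i$ by $L\in\Pic^0(A)$ changes $N_i$ by $(1-\sigma_i^*)L$. The
forms $du$ and $dv$ are anti-invariant under $\sigma_1$ and $\sigma_2$
respectively, so the images of the two maps $1-\sigma_i^*$ generate
$\Pic^0(A)$. We can therefore arrange that $N_1$ and $N_2$ are dual.

The group $H^j(V_i,\cO)$ is the $\sigma_i$-invariant part of
$H^j(A,\cO)$. It vanishes for $j=2$. The invariant $1$-forms
$c\,du-2\,dv$ and $2\,du-\theta\,dv$ are independent, so the last
hypothesis of Lemma \ref{smooth} holds. In particular,
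$\Pic^0(V_1)\times\Pic^0(V_2)\to\Pic^0(A)$ is surjective.

It remains to show that $X$ is projective. The forms
$$
h_1=|u|^2+|cu-2v|^2,\qquad h_2=2|u|^2+2|u-\theta v|^2
$$
are positive definite, and $h_i$ is $\sigma_i$-invariant. So $h_i$
descends to an ample $\QQ$-class on $Z_i$. Expanding the squares, we find
$$
h_2-h_1=2P.
$$
For $0\le s\le1$, the class $p_i^*h_i+sA$ on $V_i$ thus restricts on $A$
to the ample class $(1-s)h_i+sh_{3-i}$. It is nonnegative on the curves
not contained in $A$, hence nef. It is ample for small $s>0$, because $A$
is $p_i$-ample, and therefore it is ample for $0<s<1$. For $s=\frac12$ the
two restrictions to $A$ agree. After taking multiples and twisting by
$\Pic^0(V_i)$, we get ample line bundles on $V_1$ and $V_2$ that are
isomorphic on $A$. They glue to an ample line bundle on $X$.
\end{proof}

\begin{proposition}\label{group}
The group $G=\pi_1(Y)$ has order $72$. It is isomorphic to
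$\ZZ/3\ZZ\times(\ZZ/3\ZZ\rtimes\ZZ/8\ZZ)$, where a generator of
$\ZZ/8\ZZ$ acts on $\ZZ/3\ZZ$ by inversion.
\end{proposition}

\begin{proof}
Let $F$ be the curve attached to $\sigma_1$. Its lattice
$\Lambda_F=\oo\cdot(2,c)$ is the kernel of the surjection
$\ell=cu-2v\colon\Lambda\to\oo$.

The norm of $M_1$ is numerically trivial on the ruled surface $Z_1$, so it
lies in $\Pic^0(Z_1)$ and is divisible by $2$. By Lemma \ref{bundle}, $A$
is divisible by $2$ in $\Pic(V_1)$. Hence $V_1$ has a double cover
branched along $A$, and $\mu\ne1$ in $\Gamma_1$. By the same lemma,
$\langle\mu\rangle$ is a normal subgroup of order two in $\Gamma_1$, with
quotient $\Lambda/\Lambda_F$. It follows that $\Gamma_1=\Pi/J$, where $J$
maps onto $\Lambda_F$ and $J\cap\langle\mu\rangle=\langle\mu^2\rangle$.

Since $V_2\setminus A$ is a bundle over $Z_2$ with fiber $\CC^*$, the
group $\Gamma_2$ is an extension of $\pi_1(Z_2)$ by the infinite cyclic
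group $\langle\mu\rangle$. It contains $\Pi$ with index two. Let
$g\in\Gamma_2$ lie over the affine map of $\CC^2$ that defines
$\sigma_2$, and put $J'=gJg^{-1}$. Lemma \ref{smooth} gives
$G=\Gamma_2/JJ'$. The image of $J'$ in $\Lambda$ is
$\sigma_2\Lambda_F=\oo\cdot(\theta,c)$, which meets $\Lambda_F$ trivially.
So if $j\in J$, $j'\in J'$ and $jj'\in\langle\mu\rangle$, then both $j$
and $j'$ lie in $\langle\mu^2\rangle$. Thus $\mu$ has order two in $G$.
Since $\ell(\theta,c)=3\theta$, we have
$\Lambda/(\Lambda_F+\sigma_2\Lambda_F)\cong\oo/3\theta$, and we obtain an
exact sequence
$$
0\to\oo/3\theta\to G/\langle\mu\rangle\to\ZZ/2\ZZ\to0 .
$$
The group $\oo/3\theta$ has order $18$. Therefore $|G|=72$.

To identify $G$, write
$\oo/3\theta=\oo/\bar c\times\oo/c\times\oo/\theta$, with factors of
orders $3$, $3$ and $2$. The linear part of $\sigma_2$ takes $\ell$ to
$cu-\theta v$, which is congruent to $\ell$ modulo $\bar c$ and to $-\ell$
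modulo $c$. So $g$ acts on the first two factors by $1$ and $-1$. The
element $g^2$ lies over $(1,0)\in\Lambda$, and $\ell(1,0)=c$ is nonzero
modulo $\theta$. Hence $G$ is a semidirect product of $(\ZZ/3\ZZ)^2$ and a
central extension of $\ZZ/4\ZZ$ by $\langle\mu\rangle$. It remains to show
that this extension is cyclic.

If it is not, then it splits, and some homomorphism $G\to\{\pm1\}$ is
nontrivial on $\mu$. This gives a double cover of $V_2$ branched along
$A$. By Lemma \ref{bundle}, $c_1(\Nm M_2)$ then vanishes modulo $2$.
Consider the real torus
$$
T=(\RR/\ZZ)\times(\theta\RR/\theta\ZZ)\subset A,
$$
which is preserved by $\sigma_2$. Modulo $2$, the value of $c_1(\Nm M_2)$
on the Klein bottle $T/\sigma_2$ equals the value of $c_1(M_2)=-P$ on $T$.
The latter is $\pm1$, because the maps $u+v$, $u$ and $v$ from $T$ to $E$
have degrees $\pm1$, $0$ and $0$. This is a contradiction.
\end{proof}

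\begin{corollary}\label{main}
There is a smooth projective Calabi-Yau threefold with fundamental group
$\ZZ/3\ZZ\times(\ZZ/3\ZZ\rtimes\ZZ/8\ZZ)$. Equivalently, this nonabelian
group of order $72$ acts freely on a simply connected Calabi-Yau
threefold.
\end{corollary}

\begin{proof}
Take the threefold $Y$ of Propositions \ref{glue} and \ref{group}, and its
universal cover.
\end{proof}

The Hodge numbers of $Y$ are $h^{1,1}=h^{1,2}=1$. Indeed, $P$ is
nondegenerate, so the Gysin sequences identify the rational $H^1$ and
$H^2$ of $V_i\setminus A$ with those of $Z_i$, and those of the circle
bundle with $H^1(A)$ and $H^2(A)/\QQ P$. The planes
$H^2(Z_1)=\langle|u|^2,|cu-2v|^2\rangle$ and
$H^2(Z_2)=\langle|v|^2,|2u-\theta v|^2\rangle$ are independent in
$H^2(A)$, and their sum contains $P$. The Mayer--Vietoris sequence gives
$b_2(Y)=1$. Also, $Y$ has Euler characteristic zero, as do $V_1$, $V_2$
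and $A$.

\section{Upper bound}
In this section $A$ is any abelian surface.

\begin{theorem}\label{bound}
Let $Y$ be the general fiber of a smoothing of an admissible variety
$X=V_1\cup V_2$. If $\pi_1(Y)$ is finite, then its order is at most $72$.
\end{theorem}

For classes in $\NS(A)_\RR$ we write $D\ge D'$ if $D-D'$ is nef, that is,
if its Hermitian form is semipositive. Effective divisors are nef. Put
$\nu(D)=-D^2/2$. This is an integer for integral $D$, and if
$\nu(D)\le0$, then $D$ or $-D$ is nef. We call a nonzero nef class
\emph{null} if its square is zero. A nef class orthogonal to a null class
is a multiple of it. Null classes have the form $|\ell|^2$, and the
product of two of them is proportional to $|\ell\wedge\ell'|^2$. The
Pl\"ucker relation therefore gives Ptolemy's inequality for null classes:
\begin{equation}\label{ptolemy}
\sqrt{(F_1F_2)(L_1L_2)}\le\sqrt{(F_1L_1)(F_2L_2)}+\sqrt{(F_1L_2)(F_2L_1)}.
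\end{equation}
For a reflection we put $\rho=FF'$. This is $1$, $2$ or $4$, since
$F\cap F'$ consists of $2$-torsion points. The classes $F$ and $F'$ span
the invariant part of $\NS(A)_\RR$.

Fix an ample class $H$ on $X$, and run the minimal model program with
scaling of $H$ on $V=V_i$. Thus we add to $H$ the largest multiple of the
canonical class that keeps it nef, contract a $K$-negative extremal ray on
which the sum vanishes, and repeat. Since $K_V=-A$, we end with a Mori
fiber space $W$ and a nef class pulled back from its base. Let $Q$ be the
restriction of this class to $A$.

\begin{lemma}\label{ends}
Each birational step is the inverse of the blowup of a smooth curve in
$A$, and $A$ is an anticanonical divisor of the smooth threefold $W$. Let
$N$ be its normal bundle in $W$. Then $W$ has one of the following types.

{\rm (I)} $W$ is a del Pezzo fibration of degree $d=NF$ over $A/F$, for an
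elliptic curve $F$, and $Q=\alpha F$ with $\alpha>0$. Either $N$ is null
and $d\le9$, or $\nu(N)\ge1$ and $d\le6$, or $\nu(N)\ge4$ and $d=8$.

{\rm (II)} $W$ is a conic bundle over $A/\sigma$, for a reflection
$\sigma$ with fixed points, and $Q=\alpha F+\alpha'F'$ with $\alpha>0$ and
$\alpha'\ge0$. We have $NF'\le0$ and $d=NF\le8$. If $NF'=0$ and $d\ge7$,
then $d=8$ and $4$ divides $\rho\,\nu(N)$.

{\rm (III)} $W$ is a conic bundle over $A/\sigma$, for a free reflection
$\sigma$, and $\sigma^*Q=Q$. We have $N+\sigma^*N\le0$, and in case of
equality $\nu(N)$ is even. Moreover, $D\cdot\sigma^*D$ is even for all
integral $D$.
\end{lemma}

\begin{proof}
We use Mori's classification of extremal contractions of smooth threefolds
\cite[Theorems 3.3 and 3.5]{M}. A divisor contracted to a point would meet
$A$ in a curve of negative self-intersection, and $A$ has no such curves.
So each birational step contracts a ruled surface to a smooth curve in a
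smooth threefold. Since $A$ contains no rational curves and meets each
ruling once, it maps isomorphically to an anticanonical divisor through
this curve. Its normal bundle increases by the class of the curve. In
particular,
\begin{equation}\label{scaling}
H|_A=Q+\sum s_jN^{(j)},\qquad s_j\ge0,
\end{equation}
where the $N^{(j)}\le N$ are the successive normal bundles.

The class $N$ is not ample. Otherwise $-K_W$ would be nef and big, so
$H^1(W,\cO)=H^2(W,K_W)=0$, and then $H^1(A,\cO)=0$. In particular, the
base of $W$ is not a point.

Suppose that the base is a curve. Then $A$ cuts out a connected curve of
genus one on the general fiber, so the base is $A/F$. We have $\alpha>0$
by \eqref{scaling}, and $\nu(N)\ge0$, both because $N$ is not ample. By
Mori's theorem, $d\le9$ and $d\ne7$. If $d=9$, then $W$ is a
$\PP^2$-bundle over an elliptic curve, so $N^2=-K_W^3=0$. If $d=8$, then
$W$ is a quadric bundle, and $-K_W$ is divisible by $2$ modulo fibers. So
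$N=2M+mF$ with $MF=4$, and $4$ divides $\nu(N)$. This gives (I).

Otherwise $p\colon W\to Z$ is a conic bundle over a smooth surface, with
discriminant $\Delta$, and $\pi\colon A\to Z$ is a finite double cover.
The $2$-form of $A$ is the residue of a $3$-form on $W$. By the residue
theorem on the conics it changes sign under the covering involution
$\sigma$, so $\sigma$ is a reflection. The formula
$p_*(K_W^2)\equiv-4K_Z-\Delta$ of \cite{MM} gives
\begin{equation}\label{disc}
N+\sigma^*N=4R-\pi^*\Delta .
\end{equation}

Let $R\ne0$. Then $NF'\le0$, and $\alpha>0$ by \eqref{scaling}. Also,
$8-d$ is the degree of $\Delta$ on a ruling of $Z$. If $d=7$, then the
general fiber of $W\to A/F$ is a surface with a single singular conic
$C+C'$. Since $p$ is extremal, the monodromy exchanges $C$ and $C'$, and
it fixes the canonical class. But an isometry with these properties takes
a section $s$ to $s\pm\frac12(C-C')$, which is not integral. So $d\ne7$.
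If $d=8$ and $NF'=0$, then $\Delta=0$ by \eqref{disc}. As $Z$ has trivial
Brauer group, $W$ is the projectivization of a vector bundle. If $M$ is
the restriction of its tautological class to $A$, then $N-2M$ is
invariant, so $N=M-\sigma^*M+2R$. The pullback of $M-\sigma^*M$ under the
isogeny $F\times F'\to A$ of degree $\rho$ is divisible by $2$. Hence $4$
divides $\rho\,\nu(N)$. This gives (II).

Let $R=0$. Then $K_Z$ is the pullback of a torsion line bundle on an
elliptic curve, so $c_1(Z)=0$ and $Z$ is spin. The identity
$D^2+D\cdot\sigma^*D=(\pi_*D)^2$ shows that $D\cdot\sigma^*D$ is even. By
\eqref{disc}, $N+\sigma^*N\le0$, with equality only if $\Delta=0$. In that
case $W$ is the sphere bundle of an oriented real bundle of rank three,
and $N^2=-K_W^3$ is twice its Pontryagin number. This number is congruent
to $w_2^2$ modulo $2$, and $w_2^2=0$ because $Z$ is spin. This gives
(III).
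\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
Apply Lemma \ref{ends} to both components, and mark the resulting data by
the indices $1$ and $2$. The successive normal bundles on the first side,
followed by the negatives of those on the second side, form a chain of
integral classes
$$
S_0\ge S_1\ge\dots\ge S_r .
$$
Here $S_0$ and $-S_r$ are the normal bundles of $A$ in $W_1$ and $W_2$. By
\eqref{scaling}, we can rescale $H$ so that $\bar S=Q_2-Q_1$ is a convex
combination of the $S_j$.

The quotient of $\pi_1(Y)$ by the normal closure of $\mu$ is
$\pi_1(W_1)*_\Lambda\pi_1(W_2)$. It is infinite if both $W_i$ have type
(III), so we may assume that $W_1$ does not. If $W_2$ does not either,
this quotient has order $f=F_1F_2$.

If $W_2$ has type (III), with reflection $\sigma$, the quotient has order
$2f$, where $f=F_1\cdot\sigma^*F_1$. We call this the \emph{symmetric
case}. Here we continue the chain by $-\sigma^*S_r\ge\dots\ge-\sigma^*S_0$
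and replace the data of the second end by the pullback under $\sigma$ of
those of the first. Then $f=F_1F_2$, and after rescaling
$\bar S=\sigma^*Q_1-Q_1$ is again a convex combination of the members of
the chain. An anti-invariant member must be equal to the original $S_r$,
so it has even $\nu$ by Lemma \ref{ends}.

In both cases we now have two ends of types (I) or (II), and $f>0$. Write
$Q_1=\alpha F_1+\alpha'F_1'$ and $Q_2=\beta F_2+\beta'F_2'$, omitting the
primed terms for type (I). Every member $S$ of the chain, and hence also
$\bar S$, satisfies
$$
SF_1\le d_1,\qquad -SF_2\le d_2,\qquad SF_1'\le0,\qquad SF_2'\ge0 .
$$

Suppose that $\mu\ne1$ in $\pi_1(Y)$. Then neither $V_i$ contains a smooth
rational curve that meets $A$ once. So $V_i=W_i$, conic bundles have no
singular fibers, and del Pezzo fibrations have degree at least $8$. The
chain has a single member $S$, with $SF_1\ge8$ and $SF_2\le-8$. Thus
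$\nu(S)>0$ and $d_1=d_2=8$. For an end of type (II) we have $SF_i'=0$, and
the general fiber of $W_i\to A/F_i$ is ${\mathbb F}_0$ or ${\mathbb F}_2$.
So for either type $-K_{W_1}$ is divisible by $2$ modulo fibers, and
$\nu(S)\ge4$ as in the proof of (I). Finally, $\langle\mu\rangle$ is
normal in both $\Gamma_i$, and $\mu^2=1$. This follows from the argument
of Lemma \ref{bundle}, which for a quadric bundle is applied first to the
general quadric.

It therefore suffices to prove the following three claims.
\begin{itemize}
\item[(a)] $f\le72$.
\item[(b)] $f\le36$ in the symmetric case.
\item[(c)] If $\mu\ne1$, then $f\le36$, and $f\le18$ in the symmetric
case.
\end{itemize}
Up to exchanging the two ends there are five cases. Claim (c) does not
arise in Cases 2 and 3, and claim (b) does not arise in Case 2.

\smallskip
\emph{Case 1. The first end has type {\rm (I)} and $\nu_0=\nu(S_0)>0$.}
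From $0\le Q_2\le\alpha F_1+S_0$ we get $\nu_0+Q_2^2/2\le\alpha d_1$. If
the second end has type (I), then $\alpha f=-\bar SF_2\le d_2$, so
$\nu_0f\le d_1d_2$. If it has type (II), put $b=\beta'\rho_2$. Then
$Q_2^2/2=\beta b$ and $\alpha f\le8+b$. Either $F_1=F_2'$ and $f\le4$, or
$0\le\bar SF_2'\le4\beta-\alpha$. In the latter case
$\nu_0\le\alpha(d_1-b/4)$, and
$$
\nu_0f\le(8+b)(d_1-b/4)\le(d_1+2)^2 .
$$
The claims follow, since either $d_1\le6$, or $d_1=8$ and $\nu_0\ge4$.

\smallskip
\emph{Case 2. The first end has type {\rm (I)} with $L=S_0$ null, and the
second has type {\rm (II)}.}
If $LF_2'=0$, then all members of the chain are multiples of $F_2'$. So is
$\beta F_2-\alpha F_1$, which forces $f=0$. Hence $LF_2'\ge1$. For each
member $S$, the integer $x=-SL=(L-S)L$ is nonnegative, and $-SF_2\le8x$.
Indeed, this is clear if $x\ge1$. If $x=0$, then $S$ is a multiple of $L$,
and it is nef because $SF_2'\ge0$. The same inequality for $\bar S$ gives
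$\alpha f-\beta'\rho_2\le8(\alpha d_1-\beta')$. So $f\le8d_1\le72$.

\smallskip
\emph{Case 3. Both ends have type {\rm (I)} with null normal bundles $L_1$
and $L_2$.}
Put $k=L_1L_2$, $a_1=F_1L_2$ and $a_2=F_2L_1$. As in Case 2, $k\ge1$. If
$a_2=0$, then $L_1$ is a multiple of $F_2$ and $f\le9$, and similarly for
$a_1$. So let $a_1a_2\ge1$.

For a member $S$, put $x=-SL_1$ and $y=SL_2$. These are nonnegative
integers. Since $L_1-S$ and $S+L_2$ are nef, $\nu(S)\le\min(x,y)$, and so
$\nu(S)\le xy$. Now $\nu(S)=xy/k+\nu(S^\perp)$, where $S^\perp$ is the
component orthogonal to $L_1$ and $L_2$, and $\nu$ is positive definite on
such components. Hence the conditions $x,y\ge0$ and $\nu(S)\le xy$ define
a convex set, which must contain $\bar S$. We get $a_1a_2\le d_1d_2$ and
$$
\alpha\beta f\le(\alpha d_1-\beta a_2)(\beta d_2-\alpha a_1)
\le\alpha\beta\big(\sqrt{d_1d_2}-\sqrt{a_1a_2}\big)^2 .
$$
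Thus $f\le64$.

In the symmetric case write $d=d_i$ and $a=a_i$, and suppose that $f>36$.
Then $d-a\ge7$, so $d+a\le11$, and \eqref{ptolemy} gives $fk\le121$. As
$k$ is even, $k=2$. A member with $S^\perp\ne0$ satisfies
$xy/2<\nu(S)\le\min(x,y)$, so $x=y=\nu(S)=1$. The member $-\sigma^*S$ has
the same $x$ and $y$. The two are comparable and have the same product
with the ample class $L_1+L_2$, so they are equal. This is impossible,
since $\nu(S)$ is odd. Hence $S^\perp=0$ for all members, and
$f=(d-a)^2/2\le32$, a contradiction.

\smallskip
\emph{Case 4. Both ends have type {\rm (II)} and $k=F_1'F_2'>0$.}
Put $a_1=F_1F_2'$ and $a_2=F_2F_1'$. The inequalities
$\bar SF_1'\le0\le\bar SF_2'$ read
\begin{equation}\label{conic}
\beta a_2+\beta'k\le\alpha\rho_1,\qquad
\alpha a_1+\alpha'k\le\beta\rho_2 .
\end{equation}
So $a_1a_2\le16$, and \eqref{ptolemy} gives $fk\le64$. This proves (a),
and also (b), where $k$ is even.

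If $\mu\ne1$, then $\bar S=S$ and equality holds in \eqref{conic}. From
$S^2=S(Q_2-Q_1)=-8(\alpha+\beta)$ we get $\alpha+\beta\ge1$. The sum of
the equations $SF_1=8$ and $-SF_2=8$ is
$$
(\alpha+\beta)f=16+\alpha'(\rho_1-a_2)+\beta'(\rho_2-a_1).
$$
Since $\alpha'\le4\beta$ and $\beta'\le4\alpha$, we have $f\le32$. In the
symmetric case we drop the indices. Then $\alpha=\beta$ and
$\alpha'=\beta'=\alpha(\rho-a)/k$, so
$$
f\le16+(\rho-a)^2/k,\qquad k\ge2,\qquad 0\le a\le\rho .
$$
If $\rho-a\le2$, then $f\le18$. Otherwise $\rho+a\le5$, and
\eqref{ptolemy} gives $f\le25/2$.

\smallskip
\emph{Case 5. Both ends have type {\rm (II)} and $F_1'=F_2'=F'$.}
All members of the chain are orthogonal to $F'$. So they differ from each
other, and from $\beta F_2-\alpha F_1$, by multiples of $F'$. They have
the same value $\nu=\alpha\beta f\ge1$, and $\alpha\rho_1=\beta\rho_2$.
The class $\rho_2F_1-\rho_1F_2$ is orthogonal to $F'$, and its product
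with $\bar S$ is $(\alpha\rho_1+\beta\rho_2)f$. Therefore
$$
2\sqrt{\rho_1\rho_2\,\nu f}=\rho_2\,\bar SF_1-\rho_1\,\bar SF_2
\le\rho_2d_1+\rho_1d_2 .
$$
We may assume that $\rho_1\le\rho_2$. If $\rho_2/\rho_1$ is $1$ or $2$,
then $\nu f$ is at most $64$ or $72$ respectively. If $\rho_1=1$ and
$\rho_2=4$, then $\nu f\le(d_1+2)^2$, where $d_1\le6$ or $\nu\ge4$ by
Lemma \ref{ends}. This proves (a) and (c).

In the symmetric case, $\sqrt{\nu f}=\bar SF_1\le d_1$. So (b) holds
unless $\nu=1$ and $d_1\ge7$, and then $d_1=8$ and $\rho_1=4$ by Lemma
\ref{ends}. We have $S_0+\sigma^*S_0=jF'$ for an integer $j\ge0$, and
$j\ne0$ because $\nu$ is odd. Since $\bar S$ is anti-invariant,
$\bar S=S_0-\frac j2F'$. Hence $\bar SF_1\le6$ and $f\le36$.
\end{proof}

\section{Comments}
The threefold of Section 2 realizes equality in the symmetric part of
Case 4, with $\rho=4$ and $a=k=2$. Complex multiplication is what allows
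its two ends to be exchanged by a free reflection.

The same surface $A$ gives another group. Replace $\sigma_2$ by
$(u,v)\mapsto(u+cv,-v)$, and take $M_2$ of class $-P-|v|^2$. The proof of
Proposition \ref{glue} applies with
$$
h_1=\tfrac12\big(|u|^2+|cu-2v|^2\big),\qquad
h_2=\tfrac12\big(|v|^2+|2u+cv|^2\big).
$$
Now both $\Gamma_i$ are quotients of $\Pi$ of the kind found for
$\Gamma_1$ in Proposition \ref{group}, and $F_1F_2=|c^2+4|^2=17$. So the
smoothing has fundamental group $\ZZ/34\ZZ$, and its double cover is a
Calabi-Yau threefold with fundamental group $\ZZ/17\ZZ$. We have not seen
a prime larger than $7$ in earlier examples.

Theorem \ref{bound} concerns only smoothings of admissible varieties. We
do not know whether $72$ is the largest order of a finite fundamental
group among all Calabi-Yau threefolds. It would also be interesting to
have equations for the universal cover of $Y$.

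\end{document}
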